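\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{res}[theorem]{Result}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathsf{Q}^+}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}

\title{A converse to the modular equality\\ for tight sets of hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter $x$ of a tight set of the hyperbolic quadric $\Q(2r-1,q)$ and the number $w$ of its points in a generator are known to satisfy a quadratic congruence modulo $q+1$. For odd $r$, this excludes about half or more of all values of $x$. We prove a converse. For every prime power $q$ and every rank $r\geq 1400$, there is an explicit interval of about $q^{r/5}$ values of $x$ on which every solution of the congruence is attained by a tight set. Thus in large rank the congruence cannot be refined, either modulo $q+1$ or modulo any other fixed integer. We also show that all parameters occur when $r$ is a power of $2$.
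\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $2r$, $r\geq 2$, over the field $\F_q$, and let $f$ be a non-degenerate quadratic form on $V$ of Witt index $r$. The points of $\PG(2r-1,q)$ at which $f$ vanishes form the {\bf hyperbolic quadric} $\Q(2r-1,q)$ of {\bf rank} $r$. Its totally singular subspaces of dimension $r$ are the {\bf generators}, and $P^{\perp}$ stands for the tangent hyperplane at a point $P$ of the quadric.

All dimensions are vector space dimensions, over $\F_q$ unless stated otherwise. We identify a subspace with its set of points, so two subspaces are called disjoint if they share only the zero vector. A subspace of dimension $d$ has $[d]:=(q^d-1)/(q-1)$ points. Modulo $q+1$, this number is $0$ for even $d$ and $1$ for odd $d$.

Tight sets go back to Payne \cite{Payne} in rank $2$ and to Drudge \cite{D} in general; see also \cite{BKLP}. A set $\T$ of points of $\Q(2r-1,q)$ is {\bf tight} with {\bf parameter} $x$ if
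\begin{equation}\label{eq-tight}
|P^{\perp}\cap \T|=x[r-1]+q^{r-1}|\{P\}\cap \T|
\end{equation}
for every point $P$ of the quadric. Then $x$ is an integer with $0\leq x\leq q^{r-1}+1$, and the complement of $\T$ is tight with parameter $q^{r-1}+1-x$. The basic problem is to decide which values of $x$ occur.

A union of $x$ pairwise disjoint generators is tight with parameter $x$, and for small $x$ there are no other examples \cite{BM,D}. In odd rank, however, no three generators are pairwise disjoint, so this yields only $x\leq 2$. The most studied case is $r=3$, where tight sets correspond to Cameron-Liebler line classes in $\PG(3,q)$ \cite{CL}. For suitable $q$, there are infinite families with parameters
\[
\frac{q^2+1}{2},\qquad \frac{q^2-1}{2},\qquad \frac{(q+1)^2}{3},\qquad \frac{(q+1)(q-2)}{2},\qquad \frac{(q+1)(q-3)}{2},
\]
see \cite{BD,DDMR,FMRXZ,FMX,XYZ1}. Field reduction \cite{Kelly} carries them to ranks divisible by $3$.

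On the side of non-existence, the following {\bf modular equality} was proved by Gavrilyuk and Metsch \cite{GM} for $r=3$, and by Gavrilyuk \cite{G} for arbitrary rank.

\begin{res}\label{res-mod}
If a tight set of $\Q(2r-1,q)$ with parameter $x$ meets a generator in $w$ points, then
\begin{equation}\label{eq-mod}
\begin{cases}
\binom{x}{2}+w(w-x)\equiv 0 \pmod{q+1} & \text{if $r$ is odd},\\[2pt]
w(w-x)\equiv 0 \pmod{q+1} & \text{if $r$ is even}.
\end{cases}
\end{equation}
\end{res}

For odd $r$, about half or more of all values of $x$ admit no solution $w$ \cite{G,GM}. Little is known about the surviving values. For instance, modulo the odd part of $q+1$, the families listed above and their complements give only the residues $0,1,2$, which the trivial examples already give. So one may ask whether the other solutions of Eq.~(\ref{eq-mod}) occur at all, or whether a stronger congruence holds. Our main result answers this for every $q$, as soon as the rank exceeds an absolute constant.

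\begin{theorem}\label{theo-main}
Let $q$ be a prime power, let $r\geq 1400$, and let $x,w$ be integers with
\begin{equation}\label{eq-range}
q^{r-5}-q^{r/5}\leq x\leq q^{r-5}-q.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item The pair $(x,w)$ satisfies Eq.~{\rm(\ref{eq-mod})}.
\item There are a tight set $\T$ of $\Q(2r-1,q)$ with parameter $x$ and a generator $G$ such that $|G\cap\T|\equiv w\pmod{q+1}$.
\end{enumerate}
When they hold, there are at least $2^{q^{r-10}}$ pairwise inequivalent such sets $\T$.
\end{theorem}

Whether Eq.~(\ref{eq-mod}) has a solution $w$ depends only on $x$ modulo $2(q+1)$. If $q^{r/5}\geq M+q$, then the interval (\ref{eq-range}) meets every residue class modulo $M$. This gives the following.

\begin{corollary}\label{cor-main}
Let $M$ be a positive multiple of $2(q+1)$, and suppose that $r\geq 1400$ and $q^{r/5}\geq M+q$. Then $\Q(2r-1,q)$ has a tight set with parameter congruent to $x$ modulo $M$ if and only if Eq.~{\rm(\ref{eq-mod})} has a solution $w$.
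\end{corollary}

For example, if $q=16$ and $r\geq 1400$ is odd, then the residues of the parameters modulo $17$ are exactly $0,1,2,4,5,7,12,14,15$.

Some restriction on the range of $x$ is unavoidable in Theorem \ref{theo-main}, because of the results on small parameters. In rank $3$, even $3\leq x\leq \frac{19}{100}(q+1)^2$ is impossible \cite{XYZ2}. We have not optimized the constants $1400$ and $1/5$, and we do not determine the whole set of parameters in odd rank. For infinitely many even ranks, the first step of our construction does give a complete answer.

\begin{theorem}\label{theo-two}
Let $q$ be a prime power and let $r\geq 2$ be a power of $2$. Then $\Q(2r-1,q)$ has a tight set with parameter $x$ for every integer $x$ with $0\leq x\leq q^{r-1}+1$.
\end{theorem}

For even $q$, this also follows from the existence of spreads. For odd $q$, no spread is known in rank greater than $4$, see \cite{Kantor2}.

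The proof of Theorem \ref{theo-main} runs as follows. From a partition of a generator $U$ into subspaces of dimensions $5$, $6$ and $8$, we build a tight set with parameter $q^{r-5}$. We then add two generators and subtract $k$ others, which meet $U$ in subspaces $U_1,\dots,U_k$. The result is again a set, provided that the $U_i$ form a kind of dual arc and that only parts of even dimension are used outside their union. The latter condition forces the number of points outside the union to be divisible by $q+1$, and this divisibility turns out to be exactly the modular equality. It then remains to show that nothing else obstructs the partition. We use three classical tools: the description of generators by alternating forms, familiar from Kerdock sets \cite{Kantor1}; the vector space partitions of Beutelspacher \cite{Beu} and Bu \cite{Bu}; and the two rulings of a Segre variety.

\section{The proof of Theorem \ref{theo-main}}

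A {\bf partition} of a set of points is a family of pairwise disjoint non-zero subspaces whose union is that set. Part (a) of the following result is from \cite{Beu,Bu}, and part (b) is a consequence of it.

\begin{res}\label{res-part}
\begin{enumerate}
\item Let $W$ and $Z$ be disjoint subspaces with $1\leq\dim Z\leq \dim W$. Then $W\oplus Z$ has a partition consisting of $W$ and $q^{\dim W}$ subspaces of dimension $\dim Z$, one of which is $Z$.
\item A space of even dimension $d\geq 12$ has a partition into subspaces of dimensions $6$ and $8$.
\end{enumerate}
\end{res}

Indeed, for (a), identify $W$ with a field, choose a linear injection $\iota\colon Z\to W$, and take the subspaces $\{\omega\iota(v)+v: v\in Z\}$ for $\omega\in W$. For (b), apply (a) with $(\dim W,\dim Z)=(6,6)$, $(8,6)$, $(8,8)$ for $d=12,14,16$, and with $(d-6,6)$ and induction for $d\geq 18$.

We write $\chi_X$ for the characteristic function of a point set $X$. A generator satisfies Eq.~(\ref{eq-tight}) with $x=1$, and this equation is linear in the pair $(\chi_{\T},x)$. Hence we have the following standard observation.

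\begin{lemma}\label{lemma-linear}
Let $\T_1,\T_2,\dots$ be tight sets with parameters $x_1,x_2,\dots$, and let $c_1,c_2,\dots$ be integers. If $\sum_i c_i\chi_{\T_i}$ takes only the values $0$ and $1$, then it is the characteristic function of a tight set with parameter $\sum_i c_ix_i$.
\end{lemma}

From now on, $U$ is a vector space of dimension $r$ with dual space $U^*$, and
\[
V=U\oplus U^*,\qquad f(u,\varphi)=\varphi(u).
\]
A point is represented by any of its non-zero vectors. For a subspace $Y$ of $U$, let $Y^{\circ}\leq U^*$ be its annihilator. If $B$ is an alternating bilinear form on $Y$, then
\[
G(Y,B):=\{(u,\varphi): u\in Y,\ \varphi|_Y=B(u,\cdot)\}
\]
has dimension $r$ and is totally singular, so it is a generator. It meets $U^*$ in $Y^{\circ}$. In particular, $G(Y,0)=Y\oplus Y^{\circ}$, and $U$ and $U^*$ are generators.

Suppose that $Y$ is two-dimensional over an extension field $F$ of $\F_q$, and fix an $F$-basis of $Y$. We shall use the alternating forms
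\begin{equation}\label{eq-forms}
B_{\lambda}(u,v):=\Tr_{F/\F_q}\big(\lambda\det(u,v)\big),\qquad \lambda\in F.
\end{equation}
For $\lambda\neq\mu$, the form $B_{\lambda}-B_{\mu}=B_{\lambda-\mu}$ is non-degenerate. Moreover, $B_{\lambda}(u,\cdot)$ vanishes on $Fu$.

\begin{lemma}\label{lemma-glue}
Let $\mathcal{P}$ be a partition of $U$, and let $\sigma$ be a non-negative integer. Suppose that, for each $Y\in\mathcal{P}$, we are given a set $\mathcal{B}_Y$ of exactly $\sigma q^{\dim Y-r}$ alternating forms on $Y$, any two of which have a non-degenerate difference. Then
\[
\mathcal{S}:=\bigcup_{Y\in\mathcal{P}}\ \bigcup_{B\in\mathcal{B}_Y}\big(G(Y,B)\setminus U^*\big)
\]
is a tight set with parameter $\sigma$.
\end{lemma}
\begin{proof}
Let $\tau$ be the sum of the functions $\chi_{G(Y,B)}$ over all $Y\in\mathcal{P}$ and $B\in\mathcal{B}_Y$, and let $N$ be the number of terms.

If $u\neq 0$, then $u$ lies in a unique $Y\in\mathcal{P}$, and the functionals $B(u,\cdot)$, $B\in\mathcal{B}_Y$, are pairwise distinct. Thus $\tau(u,\varphi)\leq 1$, and $\tau$ agrees with $\chi_{\mathcal{S}}$ outside $U^*$.

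Now let $\varphi\neq 0$. Counting the vectors $u\in U$ with $\varphi(u)=1$ gives
\[
\sum_{Y\in\mathcal{P},\ \varphi\notin Y^{\circ}}q^{\dim Y-1}=q^{r-1},
\qquad\text{that is,}\qquad
\sum_{Y\in\mathcal{P},\ \varphi\notin Y^{\circ}}|\mathcal{B}_Y|=\sigma .
\]
Hence $\tau(0,\varphi)=N-\sigma$. Therefore $\chi_{\mathcal{S}}=\tau-(N-\sigma)\chi_{U^*}$, and Lemma \ref{lemma-linear} applies.
\end{proof}

The next lemma is the central step. It reduces our problem to one about subspaces of $U$.

\begin{lemma}\label{lemma-switch}
Let $U_1,\dots,U_k$ be subspaces of $U$, and let $\mathcal{P}$ be a partition of $U$ into subspaces of dimensions $5$, $6$ and $8$. Suppose that the following properties hold.
\begin{enumerate}
\item[$(*)$] $U_i+U_j=U$ and $U_i\cap U_j\cap U_l=0$ for all distinct indices $i,j$ and $i,j,l$, respectively.
\item[$(**)$] Each $U_i$ is a union of members of $\mathcal{P}$, and each member of dimension $5$ lies in some $U_i$.
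\end{enumerate}
Then there is a tight set $\T$ with parameter $q^{r-5}+2-k$ such that
\begin{equation}\label{eq-w}
|\T\cap U^*|=[r]-\sum_{i=1}^k[\codim U_i].
\end{equation}
If $\mathcal{P}$ has $p$ members of even dimension, then there are at least $2^p$ such sets.
\end{lemma}
\begin{proof}
Call $Y\in\mathcal{P}$ {\bf covered} if it lies in some $U_i$. By Property $(**)$, any other member of $\mathcal{P}$ is disjoint from all the $U_i$. We apply Lemma \ref{lemma-glue} with $\sigma=q^{r-5}$, choosing the sets $\mathcal{B}_Y$ so that
\begin{equation}\label{eq-zero}
\text{$0\in\mathcal{B}_Y$ if and only if $Y$ is covered, and all other forms in $\mathcal{B}_Y$ are non-degenerate.}
\end{equation}
If $\dim Y=5$, then $Y$ is covered, and we take $\mathcal{B}_Y=\{0\}$. If $\dim Y=6$, we take $q$ of the $q^3$ forms in Eq.~(\ref{eq-forms}) with $F=\F_{q^3}$. If $\dim Y=8$, we take $q^3$ of the $q^4$ forms with $F=\F_{q^4}$. In the last two cases we are free to include or to omit $B_0=0$, and either way there are at least two choices.

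Let $\mathcal{S}$ be the resulting tight set, and put
\[
\chi:=\chi_{\mathcal{S}}+\chi_U+\chi_{U^*}-\sum_{i=1}^k\chi_{U_i\oplus U_i^{\circ}}.
\]
We claim that $\chi$ takes only the values $0$ and $1$. By Property $(*)$, the subspaces $U_i^{\circ}$ are pairwise disjoint. We distinguish three kinds of points $(u,\varphi)$.

If $u=0$, then $\chi(0,\varphi)=1-|\{i:\varphi\in U_i^{\circ}\}|\in\{0,1\}$. This also proves Eq.~(\ref{eq-w}).

Suppose that $\varphi=0$, and let $c$ be the number of subspaces $U_i$ containing $u$. Then $c\leq 2$ by Property $(*)$. By (\ref{eq-zero}), the point $(u,0)$ lies in $\mathcal{S}$ if and only if $c\geq 1$. So $\chi(u,0)$ equals $1,1,0$ for $c=0,1,2$, respectively.

Finally, suppose that $u\neq 0$ and $\varphi\neq 0$. Then $(u,\varphi)$ lies in at most one generator $U_i\oplus U_i^{\circ}$. If it lies in none, then $\chi(u,\varphi)=\chi_{\mathcal{S}}(u,\varphi)$. If it lies in $U_i\oplus U_i^{\circ}$, then the member $Y\in\mathcal{P}$ through $u$ is contained in $U_i$. Hence $\varphi|_Y=0$ and $0\in\mathcal{B}_Y$, so that $(u,\varphi)\in\mathcal{S}$ and $\chi(u,\varphi)=0$.

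This proves the claim. By Lemma \ref{lemma-linear}, $\chi$ is the characteristic function of a tight set with parameter $q^{r-5}+2-k$. Different choices of the sets $\mathcal{B}_Y$ give different sets $\mathcal{S}$, and hence different functions $\chi$.
\end{proof}

To produce the partition $\mathcal{P}$, we have to get rid of the subspaces of odd dimension outside the $U_i$. The following lemma does this for many of them at once. Put $L:=\F_{q^{12}}$.

\begin{lemma}\label{lemma-merge}
Let a $96$-dimensional subspace of $U$ be identified with $L^8$. Let $e\in\{6,8\}$, and let $A$ be a set of vectors representing the $[e]$ points of $\F_q^e\subseteq\F_q^8\subset L^8$. Suppose that $M_a$, $a\in A$, are pairwise disjoint subspaces of $U$ of dimension $23$ with $La\subset M_a$. Then $\bigcup_{a\in A}M_a$ has a partition into subspaces of dimensions $6$ and $e$.
\end{lemma}
\begin{proof}
Fix an $11$-dimensional subspace $L'$ of $L$. For each $a\in A$, choose a subspace $M_a'$ of dimension $17$ with $L'a\subset M_a'\subset M_a$. By Result \ref{res-part}(a), both $M_a\setminus M_a'$ and $M_a'\setminus L'a$ can be partitioned into subspaces of dimension $6$. What remains is the Segre variety $\bigcup_{a\in A}L'a$, and
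\[
\bigcup_{a\in A}L'a=\bigcup_{\lambda}\lambda\F_q^e,
\]
where $\lambda$ runs over representatives of the points of $L'$. The subspaces $\lambda\F_q^e$ have dimension $e$. They are pairwise disjoint, because $\lambda v=\lambda'v'$ with non-zero $v,v'\in\F_q^e$ implies $\lambda/\lambda'\in\F_q$.
\end{proof}

For integers $s,t$, define
\[
\Delta(s,t):=
\begin{cases}
\binom{s}{2}+\binom{t-1}{2} & \text{if $r$ is odd},\\[2pt]
s(t-1) & \text{if $r$ is even},
\end{cases}
\]
where $\binom{y}{2}=y(y-1)/2$ for every integer $y$.

\begin{lemma}\label{lemma-exist}
Let $r\geq 1400$. Let $s,t\geq 0$ be integers such that $k:=s+t\leq q^{r/5}+2$ and $\Delta(s,t)\equiv 0\pmod{q+1}$. Then there are subspaces $U_1,\dots,U_k$ and a partition $\mathcal{P}$ as in Lemma \ref{lemma-switch}, such that exactly $s$ of the $U_i$ have odd codimension and $\mathcal{P}$ has at least $q^{r-9}$ members of even dimension.
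\end{lemma}
\begin{proof}
\emph{Step 1: the dimensions.}
Let $n$ be the largest integer with $11n\equiv r\pmod 4$ and $22n\leq r-82$. Then $22n>r-170$. Put
\[
m:=(r-11n)/2,\qquad \nu:=\lfloor n/2\rfloor-1.
\]
Then $m$ is even, $n\equiv r\pmod 2$, and
\begin{equation}\label{eq-dims}
2m\geq 11n+82,\qquad m\geq r/4+20,\qquad 11\nu>r/4-59,\qquad 2\nu+2\leq n\leq 3\nu .
\end{equation}
In particular, $m\geq 192$, $\nu\geq 3$, and $k\leq q^{r/5+1}\leq q^{m-1}$.

Let $E:=\F_{q^{11}}$. Write $U=C\oplus D$, where $C$ is the space of polynomials over $E$ of degree less than $n$, and $\dim D=2m$.

\smallskip
\emph{Step 2: the subspaces $U_i$.}
The number of monic irreducible polynomials of degree $d$ over $E$ is at least $(|E|^d-2|E|^{d/2})/d$. For $d=\nu$ and for $d=\nu+1$, this is at least
\[
\frac{|E|^{\nu}}{2\nu}\geq\frac{q^{r/4-59}}{r/22}\geq q^{r/5+1}\geq k,
\]
since $2^{r/20-60}\geq r/22$ for $r\geq 1400$. So we can choose distinct monic irreducible polynomials $g_1,\dots,g_k$ of degrees $d_i\in\{\nu,\nu+1\}$ such that exactly $s$ of the $d_i$ are odd. Let $C_i$ be the set of multiples of $g_i$ in $C$. By (\ref{eq-dims}), for distinct $i,j,l$ we have
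\[
\dim_E C_i=n-d_i,\qquad \dim_E(C_i\cap C_j)=n-d_i-d_j,\qquad C_i\cap C_j\cap C_l=0,
\]
and hence also $C_i+C_j=C$.

By Result \ref{res-part}(a), $D$ has a partition $\mathcal{D}$ into $q^m+1$ subspaces of dimension $m$. Choose distinct $D_1,\dots,D_k\in\mathcal{D}$, and put
\[
U_i:=C_i\oplus D_i .
\]
Then Property $(*)$ holds. As $\codim U_i=11d_i+m$, exactly $s$ of the $U_i$ have odd codimension.

\smallskip
\emph{Step 3: counting modulo $q+1$.}
Call a one-dimensional $E$-subspace of $C$ an {\bf atom}, and call an atom {\bf free} if it lies in no $C_i$. Since $|E|\equiv -1\pmod{q+1}$, the number of atoms in an $E$-subspace of $E$-dimension $d$ is congruent to $[d]$. By inclusion and exclusion, the number $N$ of free atoms satisfies
\[
N\equiv [n]-\sum_i[n-d_i]+\sum_{i<j}[n-d_i-d_j]\equiv
\begin{cases}
1-t+\binom{s}{2}+\binom{t}{2} & \text{if $r$ is odd},\\[2pt]
-s+st & \text{if $r$ is even}.
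\end{cases}
\]
Thus $N\equiv\Delta(s,t)\equiv 0\pmod{q+1}$.

Every non-zero polynomial of degree less than $\nu$ spans a free atom, so $N\geq |E|^{\nu-1}>[6][8]$. Since $\gcd([6],[8])=q+1$, there is an integer $\beta$ with $0\leq\beta<[6]$ and $\beta[8]\equiv N\pmod{[6]}$. Hence $N=\alpha[6]+\beta[8]$ with $\alpha,\beta\geq 0$, and we can split the free atoms into groups of sizes $[6]$ and $[8]$. There are at most $q^{11n-10}$ atoms, so there are at most $q^{11n-15}$ groups.

\smallskip
\emph{Step 4: a preliminary partition.}
At least $q^{m-1}$ members of $\mathcal{D}$ are different from $D_1,\dots,D_k$. By Result \ref{res-part}(a), we can partition each of them into one subspace of dimension $m-96$ and $q^{m-96}$ subspaces of dimension $96$. This gives at least $q^{2m-97}\geq q^{11n-15}$ subspaces of dimension $96$, so we can assign a different one to each group of free atoms.

Identify each assigned subspace with $L^8$, and partition it into its one-dimensional $L$-subspaces. Now $D$ is partitioned into subspaces of even dimensions at least $12$, and $D_1,\dots,D_k$ are among them. By Result \ref{res-part}(b), this partition can be refined to a partition $\mathcal{Z}$ of $D$ into subspaces of dimensions $6$ and $8$.

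For each atom $X$ and each $Z\in\mathcal{Z}$, Result \ref{res-part}(a) partitions $(X\oplus Z)\setminus(X\cup Z)$ into subspaces of dimension $\dim Z$. Every point outside $C\cup D$ lies in exactly one of the spaces $X\oplus Z$. So these subspaces, together with the atoms and the members of $\mathcal{Z}$, form a partition $\mathcal{P}_0$ of $U$. By construction, if a subspace $C'\leq C$ is a union of atoms and a subspace $D'\leq D$ is a union of members of $\mathcal{Z}$, then $C'\oplus D'$ is a union of members of $\mathcal{P}_0$. In particular, this applies to each $U_i$.

\smallskip
\emph{Step 5: removing the atoms.}
The atoms are the only members of $\mathcal{P}_0$ whose dimension is not $6$ or $8$. An atom that is not free lies in some $U_i$. We replace it by one subspace of dimension $6$ and $q^6$ subspaces of dimension $5$, using Result \ref{res-part}(a).

Now consider a group of $[e]$ free atoms, together with the copy of $L^8$ assigned to it. Let $A$ be as in Lemma \ref{lemma-merge}, label the atoms of the group as $X_a$, $a\in A$, and put
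\[
M_a:=X_a\oplus La .
\]
By Step 4, $M_a$ is a union of members of $\mathcal{P}_0$. The spaces $X_a$, taken over all groups, are pairwise disjoint and are disjoint from every $C_i$. Likewise, the spaces $La$ are pairwise disjoint and are disjoint from every $D_i$. Hence the spaces $M_a$, taken over all groups, are pairwise disjoint and are disjoint from every $U_i$. For each group, we replace the members of $\mathcal{P}_0$ contained in $\bigcup_{a\in A}M_a$ by the partition given by Lemma \ref{lemma-merge}.

The resulting partition $\mathcal{P}$ has members of dimensions $5$, $6$ and $8$ only, and it satisfies Property $(**)$. Its members of dimension $5$ lie in $C$. There are at least $q^{r-1}$ points outside $C$, and $[8]<q^8$, so at least $q^{r-9}$ members have even dimension.
\end{proof}

We can now finish the proof of Theorem \ref{theo-main}. By Result \ref{res-mod}, (b) implies (a). Conversely, let $(x,w)$ satisfy Eq.~(\ref{eq-mod}). Put $k:=q^{r-5}+2-x$, so that $q+2\leq k\leq q^{r/5}+2$. Choose $s\in\{0,1,\dots,q\}$ with
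\[
w\equiv [r]-s\pmod{q+1},
\]
and put $t:=k-s$. We check that $\Delta(s,t)\equiv 0\pmod{q+1}$.

If $r$ is even, then $w\equiv -s$ and $x\equiv 1-s-t$ modulo $q+1$. Hence
\[
0\equiv w(w-x)\equiv -s(t-1)=-\Delta(s,t)\pmod{q+1}.
\]

If $r$ is odd, put $w':=1-s$ and $x':=3-s-t$. Then $w\equiv w'\pmod{q+1}$ and $x\equiv x'\pmod{q^2-1}$. The latter implies $\binom{x}{2}\equiv\binom{x'}{2}\pmod{q+1}$, because either $q+1$ is odd or $2(q+1)$ divides $q^2-1$. Hence
\[
0\equiv\binom{x'}{2}+w'(w'-x')=\binom{w'}{2}+\binom{x'-w'}{2}=\binom{1-s}{2}+\binom{2-t}{2}=\Delta(s,t)\pmod{q+1}.
\]

By Lemmas \ref{lemma-exist} and \ref{lemma-switch}, there are at least $2^{q^{r-9}}$ tight sets $\T$ with parameter $q^{r-5}+2-k=x$ that satisfy Eq.~(\ref{eq-w}). For each of them,
\[
|\T\cap U^*|\equiv [r]-s\equiv w\pmod{q+1},
\]
which proves (b). Finally, $\PG(2r-1,q)$ has fewer than $q^{4r^2+1}\leq 2^{q^{r-10}}$ collineations. So these sets fall into at least $2^{q^{r-9}-q^{r-10}}\geq 2^{q^{r-10}}$ equivalence classes, and Theorem \ref{theo-main} is proved.

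\section{The proof of Theorem \ref{theo-two}}

Let $r=2^h$, and identify $U$ with $\F_{q^r}$. For $0\leq j\leq h$, let $F_j$ be the subfield of degree $2^j$ over $\F_q$. Every integer $x$ with $0\leq x<q^{r-1}$ has a mixed radix expansion
\[
x=\sum_{j=0}^{h-1}x_j\,q^{r-2^{j+1}},\qquad 0\leq x_j\leq |F_j|-1 .
\]

Fix $j<h$. The subspaces $F_{j+1}u$, $u\neq 0$, form a partition of $U$, and each of them is two-dimensional over $F_j$. On each of them, choose $x_j$ non-zero forms from Eq.~(\ref{eq-forms}) with $F=F_j$. By Lemma \ref{lemma-glue}, we obtain a tight set $\mathcal{S}_j$ with parameter $x_jq^{r-2^{j+1}}$.

If $(u,\varphi)\in\mathcal{S}_j$, then $u\neq 0$, and $\varphi$ vanishes on $F_ju$ but not on $F_{j+1}u$. A given point satisfies this for at most one $j$. Hence the sets $\mathcal{S}_j$ are pairwise disjoint, and by Lemma \ref{lemma-linear} their union is tight with parameter $x$. The two remaining parameters $q^{r-1}$ and $q^{r-1}+1$ are attained by the complement of a generator and by the whole quadric. This proves Theorem \ref{theo-two}.

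\begin{thebibliography}{99}

\bibitem{BKLP} J.~Bamberg, S.~Kelly, M.~Law and T.~Penttila, Tight sets and $m$-ovoids of finite polar spaces, \emph{J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{BM} L.~Beukemann and K.~Metsch, Small tight sets of hyperbolic quadrics, \emph{Des. Codes Cryptogr.} 68 (2013), 11--24.

\bibitem{Beu} A.~Beutelspacher, Partitions of finite vector spaces: an application of the Frobenius number in geometry, \emph{Arch. Math.} 31 (1978), 202--208.

\bibitem{BD} A.~A. Bruen and K.~Drudge, The construction of Cameron-Liebler line classes in $\PG(3,q)$, \emph{Finite Fields Appl.} 5 (1999), 35--45.

\bibitem{Bu} T.~Bu, Partitions of a vector space, \emph{Discrete Math.} 31 (1980), 79--83.

\bibitem{CL} P.~J. Cameron and R.~A. Liebler, Tactical decompositions and orbits of projective groups, \emph{Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem{DDMR} J.~De~Beule, J.~Demeyer, K.~Metsch and M.~Rodgers, A new family of tight sets in $\Q(5,q)$, \emph{Des. Codes Cryptogr.} 78 (2016), 655--678.

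\bibitem{D} K.~Drudge, \emph{Extremal sets in projective and polar spaces}, Ph.D. thesis, University of Western Ontario, 1998.

\bibitem{FMRXZ} T.~Feng, K.~Momihara, M.~Rodgers, Q.~Xiang and H.~Zou, Cameron-Liebler line classes with parameter $x=\frac{(q+1)^2}{3}$, \emph{Adv. Math.} 385 (2021), 107780.

\bibitem{FMX} T.~Feng, K.~Momihara and Q.~Xiang, Cameron-Liebler line classes with parameter $x=\frac{q^2-1}{2}$, \emph{J. Combin. Theory Ser. A} 133 (2015), 307--338.

\bibitem{G} A.~L. Gavrilyuk, On tight sets of hyperbolic quadrics, arXiv:1911.04130.

\bibitem{GM} A.~L. Gavrilyuk and K.~Metsch, A modular equality for Cameron-Liebler line classes, \emph{J. Combin. Theory Ser. A} 127 (2014), 224--242.

\bibitem{Kantor1} W.~M. Kantor, Spreads, translation planes and Kerdock sets I, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 151--165.

\bibitem{Kantor2} W.~M. Kantor, On maximal symplectic partial spreads, arXiv:1601.04194.

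\bibitem{Kelly} S.~Kelly, Constructions of intriguing sets of polar spaces from field reduction and derivation, \emph{Des. Codes Cryptogr.} 43 (2007), 1--8.

\bibitem{Payne} S.~E. Payne, Tight pointsets in finite generalized quadrangles, \emph{Congr. Numer.} 60 (1987), 243--260.

\bibitem{XYZ1} Q.~Xiang, H.~Yan and H.~Zou, New infinite families of Cameron-Liebler line classes, arXiv:2612.46640.

\bibitem{XYZ2} Q.~Xiang, H.~Yan and H.~Zou, A quadratic lower bound for the parameters of Cameron-Liebler line classes, arXiv:2612.50390.

\end{thebibliography}

\end{document}
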